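\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathrm d}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Vol}{Vol}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{defi}{Definition}

\begin{document}

\title[Absolutely Continuous Spectrum for Hofstadter Operators]{Absolutely Continuous Spectrum for Hofstadter Operators in Dimension Three and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hofstadter operator describes a lattice electron in a constant magnetic field. On $\Z^2$, its spectrum is purely singular at every irrational flux. We prove that on $\Z^d$, $d\ge3$, its spectrum is purely absolutely continuous for a dense, uncountable set of fields whose fluxes are algebraically independent. The result covers all energies, and it allows an arbitrary periodic potential and arbitrary nonzero periodic hopping amplitudes. The main step is a continuity theorem: if one flux of a rational field is increased by $1/N$, then the density of states converges in total variation as $N\to\infty$, with no assumption on the Fermi surface. As an application, the almost Mathieu operator with two or more frequencies has an absolutely continuous density of states, at any given nonzero couplings, for a dense set of rationally independent frequency vectors.
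\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lattice Electrons in a Constant Magnetic Field}

This paper concerns the spectral type of a crystal in a magnetic field that is incommensurate with the lattice. We call a self-adjoint operator $J$ on $\ell^2(\Z^d)$ a \emph{periodic Jacobi operator} if its matrix elements satisfy
\[
J(x,y)=0 \ \text{ for } |x-y|>1,
\qquad
J(x,y)\neq0 \ \text{ for } |x-y|=1,
\]
and if there is an integer $L\ge1$ such that $J(x+v,y+v)=J(x,y)$ for all $v\in L\Z^d$. A \emph{field} is a real antisymmetric $d\times d$ matrix $\theta$. The corresponding magnetic operator is given by
\begin{equation}\label{eq:H}
(H_\theta\psi)(x)=\sum_{y\in\Z^d}e^{\pi i\,x\cdot\theta y}J(x,y)\psi(y).
\end{equation}
The numbers $\theta_{jl}$, $j<l$, are the \emph{fluxes} through the elementary squares, in units of the flux quantum. When $J$ is the adjacency operator of $\Z^d$, one calls $H_\theta$ the \emph{Hofstadter operator} \cite{Hof}.

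We say that $\theta$ is \emph{rational} if all of its fluxes are. In that case $H_\theta$ is again a periodic Jacobi operator, and its spectrum is purely absolutely continuous by the argument of Thomas \cite{Thomas}. For the planar Hofstadter operator, this property is lost at every irrational flux. The spectrum then coincides with that of the critical almost Mathieu operator, which has Lebesgue measure zero by the work of Last \cite{Last} and Avila--Krikorian \cite{AK}. There are no eigenvalues \cite{Shubin}, so the spectral type is purely singular continuous.

In three dimensions the electron may also move along the field, and it is natural to ask whether absolutely continuous spectrum survives. The three-dimensional model has been studied extensively in connection with the quantum Hall effect \cite{KHW,KAKKO,MK}, and numerical work indicates that gaps open once the field is tilted away from the symmetry directions \cite{KA}. For the operator-algebraic setting, see B\'edos \cite{Bedos}. The spectral type can be found when the problem reduces to a lower dimension. For instance, if the field points along a coordinate axis, then the Hofstadter operator separates and inherits absolute continuity from the free motion on that axis. If one flux vanishes, it is a direct integral of one-dimensional quasi-periodic operators. No such reduction is available when $1,\theta_{12},\theta_{13},\theta_{23}$ are rationally independent, and we know of no field of this kind for which the spectral type of the Hofstadter operator has been determined.

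We show that such fields can have purely absolutely continuous spectrum, in every crystal and in every dimension $d\ge3$.

\begin{theorem}\label{t:main}
Let $d\ge3$, and let $J$ be a periodic Jacobi operator on $\Z^d$. Every nonempty open set of fields contains a Cantor set of $\theta$ such that the fluxes $\theta_{jl}$, $j<l$, are algebraically independent over $\Q$ and $H_\theta$ has purely absolutely continuous spectrum.
\end{theorem}

The Riemann--Lebesgue lemma gives a dynamical consequence.

\begin{coro}
For these fields, $\sigma(H_\theta)$ has positive Lebesgue measure, and $\langle\delta_x,e^{-itH_\theta}\psi\rangle\to0$ as $|t|\to\infty$ for all $x\in\Z^d$ and $\psi\in\ell^2(\Z^d)$.
\end{coro}

Theorem~\ref{t:main} rests on a continuity property of the density of states.

\begin{defi}
Since $H_\theta$ commutes with the magnetic translations by $L\Z^d$, the spectral measure of $\delta_x$ depends only on $x$ modulo $L\Z^d$. The average of these $L^d$ measures is the \emph{density of states} $\mu_\theta$.
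\end{defi}

Thus $H_\theta$ has purely absolutely continuous spectrum if and only if $\mu_\theta$ is absolutely continuous. The moments of $\mu_\theta$ are trigonometric polynomials in $\theta$, so $\mu_\theta$ is weakly continuous in $\theta$. We write $\|\cdot\|_{\mathrm{TV}}$ for the total variation norm, and $\mathsf e^{jl}$ for the field with $\theta_{jl}=1$ and all other fluxes zero.

\begin{theorem}\label{t:tv}
Let $d\ge3$, and let $J$ be a periodic Jacobi operator on $\Z^d$. For every rational $\theta$ and all $j<l$,
\[
\lim_{N\to\infty}\big\|\mu_{\theta+\mathsf e^{jl}/N}-\mu_\theta\big\|_{\mathrm{TV}}=0,
\]
where $N$ runs through the positive integers.
\end{theorem}

\begin{remark} We comment on the scope of these results and on their relation to earlier work.
\begin{enumerate}
\item No parameter of $J$ is assumed to be small, large, or generic. In particular, both theorems apply to the isotropic Hofstadter operator. Both fail for $d=2$, by \cite{AK,Last} and the argument of Section~\ref{sec:proof}.

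\item The fields in Theorem~\ref{t:main} are obtained by very fast rational approximation, and they depend on $J$. We do not determine the spectral type for Lebesgue almost every field.

\item Carrying absolute continuity to a limit by means of $L^1$ convergence of spectral densities goes back to the work of Avron--Simon on limit-periodic potentials \cite{AS}; see Kr\"uger \cite{Kru} for limit-periodic potentials on $\Z^d$. There, one fixes a period and then makes the perturbation as small as one likes. A magnetic perturbation offers no such freedom. Adding a flux $1/N$ multiplies the number of bands by $N$, so its size is comparable to the mean spacing of the new Floquet eigenvalues.

\item Semiclassical expansions about a rational field are a standard tool; see Rammal--Bellissard \cite{RB}. Helffer--Sj\"ostrand \cite{HS} analyzed the three-dimensional density of states in a weak field under assumptions on the Fermi surface. We must apply Theorem~\ref{t:tv} infinitely many times, to operators whose band structure is unknown. It is therefore essential that the theorem allows band crossings, degenerate critical points, and open orbits.
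\end{enumerate}
\end{remark}

\subsection{Quasi-Periodic Operators}

Given nonzero real numbers $c_1,\dots,c_m$, consider the $m$-frequency almost Mathieu operator on $\ell^2(\Z)$,
\begin{equation}\label{eq:amo}
(S_{\alpha,\phi}\psi)(x)=\psi(x+1)+\psi(x-1)+2\sum_{j=1}^m c_j\cos(2\pi\alpha_jx+\phi_j)\,\psi(x).
\end{equation}
Its density of states is the average over $\phi$ of the spectral measure of $\delta_0$. For $m=1$ and irrational $\alpha$, this measure is absolutely continuous precisely when $|c_1|\ne1$; see Avila--Damanik \cite{AD}. With more frequencies, no choice of couplings forces it to be singular.

\begin{theorem}\label{t:qp}
Let $m\ge2$, and fix nonzero $c_1,\dots,c_m$. For a dense set of $\alpha\in\R^m$ with algebraically independent components, the density of states of \eqref{eq:amo} is absolutely continuous.
\end{theorem}

\begin{proof}
Take $d=m+1$, and let $J$ have zero diagonal and constant hopping amplitudes $1,c_1,\dots,c_m$ in the $d$ coordinate directions. Put $\theta=\sum_j\alpha_j\mathsf e^{1,j+1}$. After a change of gauge and a Fourier transform in $x_2,\dots,x_d$, the operator $H_\theta$ becomes the direct integral of $S_{\alpha,\phi}$ over $\phi$. Hence $\mu_\theta$ is the density of states of \eqref{eq:amo}. In Section~\ref{sec:proof} we prove Theorem~\ref{t:main} within every coordinate subspace of fields, and this gives the claim.
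\end{proof}

Section~\ref{sec:drift} treats the classical motion on a band and shows that almost every orbit drifts along the field. Section~\ref{sec:dos} combines this fact with a sum rule for the velocity to prove Theorem~\ref{t:tv}. Theorem~\ref{t:main} is deduced in Section~\ref{sec:proof}. A known fact about analytic band functions is proved in Appendix~\ref{sec:bands}, in the form that we use.

\section{Drift Along the Field}\label{sec:drift}

Throughout this section and the next, $d\ge3$ and $J$ is a fixed periodic Jacobi operator. We begin with some notation from Floquet theory. Let $\T=\R/2\pi\Z$, and let $\dd k$ be normalized Lebesgue measure on $\T^d$. Suppose that $\Gamma\subseteq\Z^d$ has finite index $m$, and that $a(x,y)$ is a $\Gamma$-periodic kernel that decays faster than any power of $|x-y|$. Its \emph{symbol} is the $m\times m$ matrix function
\begin{equation}\label{eq:symbol}
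a(k)_{xy}=\sum_{v\in\Gamma}e^{ik\cdot(y+v-x)}a(x,y+v),
\qquad x,y\in\Z^d/\Gamma,\quad k\in\T^d.
\end{equation}
Passing to symbols preserves products and adjoints. The derivative $\partial_j=\partial/\partial k_j$ corresponds to multiplying the kernel by $i(y_j-x_j)$. The trace per site and the associated norm are
\[
\tau(a)=\frac1m\sum_{x\in\Z^d/\Gamma}a(x,x)=\frac1m\int_{\T^d}\Tr a(k)\,\dd k,
\qquad
\|a\|_2=\tau(a^*a)^{1/2}.
\]

Take $\Gamma=L\Z^d$ and put $n=L^d$. The symbol of $J$ is
\begin{equation}\label{eq:h}
h(k)=W_0+\sum_{j=1}^d\big(e^{ik_j}W_j+e^{-ik_j}W_j^*\big),
\end{equation}
where $W_1,\dots,W_d$ are weighted permutation matrices with nonzero weights. In particular, they are invertible. Thus
\[
p(k,E)=\det(E-h(k))
\]
is a Laurent polynomial in each $z_j=e^{ik_j}$ whose extreme coefficients, those of $z_j^{\pm n}$, are nonzero constants. We will use the following consequence:
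\begin{equation}\label{eq:thomas}
p(\cdot,E)\text{ does not vanish identically on any segment parallel to a coordinate axis.}
\end{equation}

By Lemma~\ref{l:bands}, there is a compact semialgebraic set $Z\subseteq\T^d$ of dimension at most $d-2$, off which we may locally write $h=\sum_{i=1}^\nu\lambda_iP_i$. Here the eigenvalues $\lambda_i$ and the projections $P_i$ are real-analytic, and the $\lambda_i$ are distinct almost everywhere. Let $M$ be the set of pairs consisting of a point $k\notin Z$ and the germ at $k$ of one of the $\lambda_i$. Then $M$ is a $\nu$-sheeted covering of $\T^d\setminus Z$. It carries local coordinates $k$, the measure $\dd k$, an analytic function $\lambda$, and an analytic family of projections $P$.

By \eqref{eq:thomas} and analyticity, $\partial_2\lambda\ne0$ almost everywhere on $M$. The density of states of $J$ is the image of $n^{-1}\Tr P\,\dd k$ under $\lambda$, so it is absolutely continuous.

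Write $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$, keeping this order of the factors for matrix functions. A weak flux through the $(1,2)$-plane corresponds to the flow
\begin{equation}\label{eq:flow}
\dot k_1=-\partial_2\lambda,\qquad \dot k_2=\partial_1\lambda,\qquad \dot k_3=\dots=\dot k_d=0
\end{equation}
on $M$, whose generator is $\{\lambda,\cdot\}$. It preserves the map
\[
\Phi=(\lambda,k_3,\dots,k_d):M\to\R\times\T^{d-2}.
\]
The set $Y=\{(E,k_3,\dots,k_d):k\in Z,\ p(k,E)=0\}$ is compact and has dimension at most $d-2$, so it is null. Over its complement, $\Phi$ is proper. By Sard's theorem, the regular values outside $Y$ therefore form an open set of full measure. If $U$ is a small open box of such values, then $\Phi^{-1}(U)$ is a finite union of trivial circle bundles over $U$, which we call \emph{tubes}. Since $\Phi$ is a submersion almost everywhere, countably many tubes cover $M$ up to a null set.

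The fibers of a tube are periodic orbits of \eqref{eq:flow}. They need not be contractible in $\T^d$. On a tube we have $\dd k=(2\pi)^{-d}\,\dd t\,\dd E\,\dd k_3\cdots\dd k_d$, where $t$ is the time along an orbit. The period $T>0$ of an orbit and its \emph{drift}
\[
D=\int_0^T\partial_3\lambda\,\dd t
\]
are real-analytic functions on $U$. The drift is the displacement of the classical electron in the $x_3$-direction during one period.

\begin{theorem}\label{t:drift}
For every tube, $D\ne0$ almost everywhere on $U$.
\end{theorem}

We will use this in the following form.

\begin{coro}\label{c:drift}
Suppose that $r\in L^2(M)$ satisfies
\begin{align}
\int_M r\,\{\lambda,\varphi\}\,\dd k&=0\quad\text{for all }\varphi\in C_c^\infty(M),\label{eq:r1}\\
\int_M r\,\varphi\,\partial_3\lambda\,\dd k&=0\quad\text{for all }\varphi\in C_c^\infty(M)\text{ with }\{\lambda,\varphi\}=0.\label{eq:r2}
\end{align}
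Then $r=0$ almost everywhere.
\end{coro}

\begin{proof}
Fix a tube. By \eqref{eq:r1}, we have $r=\widetilde r\circ\Phi$ almost everywhere on it, for some function $\widetilde r$ on $U$. Apply \eqref{eq:r2} to $\varphi=g\circ\Phi$, extended by zero outside the tube, where $g\in C_c^\infty(U)$. This gives $\int_U\widetilde rDg=0$ for all such $g$. Hence $\widetilde r=0$ almost everywhere, by Theorem~\ref{t:drift}.
\end{proof}

To prove Theorem~\ref{t:drift}, we show that a vanishing drift makes $T$ independent of $k_3$. We then continue $T$ analytically and let $\im k_3\to\infty$, in the spirit of \cite{Thomas}. The next lemma says that in this limit the complex level curves of the bands hardly move with the energy.

\begin{lemma}\label{l:volume}
Fix real $k_4,\dots,k_d$ and a bounded disk $B\subseteq\C$. For $s\in\C$, let $\mathcal V_s$ be the set of $(k_1,k_2)\in(\C/2\pi\Z)^2$ such that $h(k_1,k_2,s,k_4,\dots,k_d)$ has an eigenvalue in $B$. If $\im s$ is large enough, then its four-dimensional volume satisfies
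\[
\Vol(\mathcal V_s)\le C\,(\im s)\,e^{-(\im s)/n}.
\]
\end{lemma}

\begin{proof}
Constants in this proof depend only on $J$ and $B$. Put $k_3=s$ and $y_j=|\im k_j|$. By symmetry, it suffices to treat the part of $\mathcal V_s$ on which $y_2\ge y_1$ and $|z_2|=e^{y_2}$. Fix a point in this part.

The term $j=3$ of \eqref{eq:h} has smallest singular value at least $C^{-1}e^{y_3}-C$. The other terms have norm at most $Ce^{y_2}$. Since $h(k)$ has an eigenvalue in $B$, it follows that $y_3\le y_2+C$, and hence that $\|h(k)\|\le Ce^{y_2}$.

Let $h_\zeta$ be obtained from $h(k)$ by replacing $z_2$ with $\zeta z_2$, and put
\[
g(\zeta)=\det\big(\zeta z_2^{-1}h_\zeta\big).
\]
This is a polynomial of degree $2n$ with leading coefficient $\det W_2$. All eigenvalues of $z_2^{-1}h(k)$ are bounded by $C$, and one of them is $O(e^{-y_2})$. So $|g(1)|\le Ce^{-y_2}$, and $g$ has a root within $Ce^{-y_2/(2n)}$ of $1$.

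For large $y_3$, this places $k_2$ within $C\exp(-\max(y_1,y_3)/(2n))$ of a zero of $\det h$, with the other variables held fixed. There are at most $2n$ such zeros in $\C/2\pi\Z$. The volume in question is therefore at most
\[
C\int_0^\infty e^{-\max(y_1,y_3)/n}\,\dd y_1\le Cy_3e^{-y_3/n}.\qedhere
\]
\end{proof}

We also need two classical results from complex analysis. The first is S{\l}odkowski's theorem \cite{Slod}; see also \cite[Chapter~12]{AIM}. Suppose that finitely many points of the Riemann sphere depend holomorphically on $\zeta$ in the unit disk and never collide. Then there are homeomorphisms $f_\zeta$ of the sphere, jointly continuous in $\zeta$ and the point, with the following properties: $f_0$ is the identity, $f_\zeta$ takes each of the points at parameter $0$ to the corresponding point at parameter $\zeta$, and $f_\zeta$ is $\frac{1+|\zeta|}{1-|\zeta|}$-quasiconformal.

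The second concerns the extremal length of a family of curves on a Riemann surface. This is the supremum of $(\inf\text{length})^2/\text{area}$ over all measurable conformal metrics of finite positive area. A $K$-quasiconformal homeomorphism changes it by a factor of at most $K$ \cite{Ahl}.

\begin{proof}[Proof of Theorem~\ref{t:drift}]
Since $D$ is analytic, we only have to exclude $D\equiv0$. For $g\in C_c^\infty(U)$, the integral of $\partial_3(g\circ\Phi)$ over the tube vanishes. Thus $\int_U(D\,\partial_Eg+T\,\partial_3g)=0$, that is,
\[
\partial_ED+\partial_3T=0.
\]
Suppose that $D\equiv0$, so that $\partial_3T\equiv0$. Fix real values of $k_4,\dots,k_d$ occurring in $U$, and write $s=k_3$.

\medskip
\noindent\textbf{The complex curves.}
Let $q$ be the product of the distinct irreducible factors of $z_2^np$ in $\C[z_1^{\pm1},z_3^{\pm1},E][z_2]$, normalized to be monic in $z_2$. Its roots $z_2$ are nonzero, and its discriminant $\mathfrak d(z_1,z_3,E)$ is not identically zero. There is a nonzero polynomial $R(z_3,E)$ such that, on the connected open set
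\[
\Omega=\{(s,E)\in\C^2:R(e^{is},E)\ne0\},
\]
the function $\mathfrak d(\cdot,e^{is},E)$ has a constant finite number of distinct zeros in $\C\setminus\{0\}$, each locally holomorphic in $(s,E)$. We call these zeros, together with $0$ and $\infty$, the \emph{punctures}.

For $(s,E)\in\Omega$, define
\[
\Sigma_{s,E}=\{(k_1,k_2)\in(\C/2\pi\Z)^2: p(k,E)=0,\ \mathfrak d(e^{ik_1},e^{is},E)\ne0\}.
\]
The function $z_1$ makes $\Sigma_{s,E}$ a finite unramified covering of the punctured sphere, and these surfaces form a locally trivial family over $\Omega$. Locally, $k_2$ is a holomorphic function of $(k_1,s,E)$. Hence
\[
\omega=-\frac{\partial k_2}{\partial E}\,\dd k_1
\]
is a holomorphic one-form on $\Sigma_{s,E}$. A closed curve $\gamma$ in one fiber can be moved to the nearby fibers without changing its projection to the $z_1$-plane. It follows that $I(s,E)=\int_\gamma\omega$ is holomorphic. By local triviality, $I$ continues analytically along every path in $\Omega$, and each continuation is again the integral of $\omega$ over a closed curve.

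\medskip
\noindent\textbf{The period as an integral of $\omega$.}
Choose an orbit in the tube with $(s,E)\in\Omega$. Its parametrization $k(t)$ extends holomorphically and $T$-periodically to a thin strip around the real axis. The germs of $\lambda$ extend along with it, and the identities $\lambda(k(t))=E$, $p(k,\lambda(k))=0$, and \eqref{eq:flow} persist.

By \eqref{eq:thomas}, $k_1(t)$ is not constant. So for a suitable small $\sigma>0$, the closed curve $\gamma(t)=k(t+i\sigma)$, $0\le t\le T$, lies in $\Sigma_{s,E}$. Along this curve, $\partial k_2/\partial E=1/\partial_2\lambda$ and $\dd k_1=-\partial_2\lambda\,\dd t$. Therefore $\omega=\dd t$ on $\gamma$, and $I=T$. The same $\sigma$ works for all nearby real $(s,E)$. We conclude that $\partial_sI\equiv0$ and $I\not\equiv0$. Both properties are preserved by analytic continuation.

Choose a disk $B$ such that the coefficient of the lowest power of $z_3$ in $R$ has no zeros on $\overline B$. For large $u_0$, the set $\Omega$ contains $\Pi\times B$, where $\Pi=\{\im s>u_0\}$. Continue $I$ to this simply connected set. The result is a holomorphic function $I(E)$ on $B$ that is independent of $s$ and is not identically zero.

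\medskip
\noindent\textbf{Length and area.}
Put $s_u=i(u_0+u)$ for $u\ge1$, and fix $E\in B$. Let $\mathcal F_u$ be the free homotopy class of the continued curve $\gamma$ in $\Sigma_{s_u,E}$.

The extremal length $C_E$ of $\mathcal F_1$ is finite. Indeed, choose a representative whose projection to the $z_1$-plane is a polygon, of length $\ell$. For some $\varepsilon>0$, its translates by all $w$ with $|w|<\varepsilon$ lift to members of $\mathcal F_1$. Averaging their lengths over $w$ and applying the Cauchy--Schwarz inequality gives $C_E\le\ell^2/(\pi\varepsilon^2)$.

The punctures move holomorphically, without collisions, as $s$ varies in $\Pi$. Identify $\Pi$ with the unit disk so that $s_u$ corresponds to $\zeta=(u-1)/(u+1)$. S{\l}odkowski's theorem provides an isotopy of the sphere that follows the punctures and is $u$-quasiconformal at $s_u$. Its lift is a $u$-quasiconformal homeomorphism $\Sigma_{s_1,E}\to\Sigma_{s_u,E}$ taking $\mathcal F_1$ to $\mathcal F_u$. Thus $\mathcal F_u$ has extremal length at most $uC_E$.

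In the metric $|\omega|$, each curve in $\mathcal F_u$ has length at least $|I(E)|$. If $\mathcal A_u(E)$ denotes the area of $\Sigma_{s_u,E}$ in this metric, we obtain
\begin{equation}\label{eq:lengtharea}
|I(E)|^2\le C_E\,u\,\mathcal A_u(E),\qquad u\ge1.
\end{equation}

Finally, consider the projection $(k_1,k_2,E)\mapsto(k_1,k_2)$ on $\bigcup_{E\in B}\Sigma_{s_u,E}\times\{E\}$. It takes values in $\mathcal V_{s_u}$, and it is at most $n$-to-one because $E$ is an eigenvalue of $h(k)$. In the coordinates $(k_1,E)$, its real Jacobian is $|\partial k_2/\partial E|^2$. The change of variables formula and Lemma~\ref{l:volume} give
\[
\int_Bu\,\mathcal A_u(E)\,\dd^2E\le n\,u\Vol(\mathcal V_{s_u})\longrightarrow0
\qquad(u\to\infty).
\]
By Fatou's lemma and \eqref{eq:lengtharea}, $I(E)=0$ for almost every $E\in B$. This is a contradiction.
\end{proof}

\section{Convergence of the Density of States}\label{sec:dos}

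We now turn to Theorem~\ref{t:tv}. For rational $\theta$, the operator $H_\theta$ is itself a periodic Jacobi operator. After replacing $J$ by $H_\theta$ and permuting the coordinates, we may therefore assume that $\theta=0$ and $(j,l)=(1,2)$.

For a rapidly decaying $L\Z^d$-periodic kernel $a$, define
\[
\Op_N(a)(x,y)=e^{\pi i(x_1+y_1)(y_2-x_2)/N}a(x,y),
\qquad H^{(N)}=\Op_N(J).
\]
Since $(x_1y_2-x_2y_1)-(x_1+y_1)(y_2-x_2)=x_1x_2-y_1y_2$, a diagonal unitary conjugates $H^{(N)}$ to $H_{\mathsf e^{12}/N}$. These operators thus have the same density of states, which we denote by $\mu^{(N)}$. The kernel $\Op_N(a)$ is periodic with respect to $NL\Z\times L\Z^{d-1}$, so its symbol is a matrix of size $Nn$.

The following statement rules out oscillations of $\mu^{(N)}$ on any scale that tends to zero.

\begin{theorem}\label{t:osc}
Let $F_N\in C^\infty(\R)$ satisfy $\|F_N'\|_\infty\le1$ and $\|F_N\|_\infty\to0$. Then
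\[
\lim_{N\to\infty}\int F_N'\,\dd\mu^{(N)}=0.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:tv}]
Let $\chi_\varepsilon$ be a standard even mollifier supported in $[-\varepsilon,\varepsilon]$. The measures $\mu^{(N)}$ have uniformly bounded supports and converge weakly to $\mu_0$, which is absolutely continuous. Hence, if $\varepsilon_N\to0$ slowly enough, then
\[
\|\chi_{\varepsilon_N}*\mu^{(N)}-\mu_0\|_{\mathrm{TV}}\to0.
\]
Let $g_N\in C_c^\infty(\R)$ be any functions with $\|g_N\|_\infty\le1$, and put
\[
F_N(E)=\frac12\int\chi_{\varepsilon_N}(v)\int_{E-v}^Eg_N(w)\,\dd w\,\dd v.
\]
Then $\|F_N\|_\infty\le\varepsilon_N$ and $F_N'=\frac12(g_N-\chi_{\varepsilon_N}*g_N)$. By Theorem~\ref{t:osc}, the integral of $g_N$ against $\mu^{(N)}-\chi_{\varepsilon_N}*\mu^{(N)}$ tends to zero. As the $g_N$ were arbitrary, this difference of measures tends to zero in total variation.
\end{proof}

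The proof of Theorem~\ref{t:osc} uses an integration by parts in $k_3$. The error comes from matrix elements of the velocity between different Floquet eigenvalues. We treat close and distant pairs of eigenvalues separately, and we need a bound for the close pairs that does not involve the sizes of the gaps. Fillman \cite[Section~2]{Fil} makes such a division in one dimension, with a constant that is exponential in the period. Here the constant must be linear in the number of bands. We obtain it from the $f$-sum rule of band theory, applied to partial sums of eigenvalues.

In the next two lemmas, $H(k)$ is a smooth Hermitian $m\times m$ matrix function on $\T^d$ with $\|\partial_3^2H(k)\|\le K$, and $A=\partial_3H$. The eigenvalues of $H(k)$ are $E_1\le\dots\le E_m$, and matrix elements refer to a corresponding orthonormal eigenbasis.

\begin{lemma}\label{l:sumrule}
For every $\delta>0$,
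\[
\frac1m\int_{\T^d}\ \sum_{0<|E_i-E_l|\le\delta}|A_{il}|^2\,\dd k\le Km\delta.
\]
\end{lemma}

\begin{proof}
Fix all variables other than $k_3$. The function $\Lambda_j=E_1+\dots+E_j$ is the minimum of $\Tr(QH(k))$ over the orthogonal projections $Q$ of rank $j$. Hence $\Lambda_j-jKk_3^2/2$ is concave. So $jK-\partial_3^2\Lambda_j$ is a nonnegative measure, and its mean over a period is $jK$.

On the open set where $E_j<E_{j+1}$, the function $\Lambda_j$ is smooth. There, second-order perturbation theory gives
\[
jK-\partial_3^2\Lambda_j
=jK-\sum_{i\le j}(\partial_3^2H)_{ii}+2\sum_{i\le j<l}\frac{|A_{il}|^2}{E_l-E_i}
\ge2\sum_{i\le j<l}\frac{|A_{il}|^2}{E_l-E_i}.
\]
Whenever $E_i<E_l$, there is an index $j$ with $i\le j<l$ and $E_j<E_{j+1}$. Summing over $j$ and integrating, we find
\[
\int_{\T^d}\sum_{E_i\ne E_l}\frac{|A_{il}|^2}{|E_i-E_l|}\,\dd k\le\sum_{j=1}^{m-1}jK\le Km^2,
\]
which implies the lemma.
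\end{proof}

\begin{lemma}\label{l:parts}
Let $F\in C^\infty(\R)$ satisfy $\|F'\|_\infty\le1$, and let $G$ be a smooth $m\times m$ matrix function on $\T^d$. For every $\delta>0$,
\[
|\tau(F'(H)AG)|\le\|F\|_\infty\|\partial_3G\|_2+2\sqrt{Km\delta}\,\|G\|_2+\frac2\delta\,\|A\|_2\,\|[H,G]\|_2.
\]
\end{lemma}

\begin{proof}
Integration by parts gives $|\tau((\partial_3F(H))G)|\le\|F\|_\infty\|\partial_3G\|_2$. The matrix elements of $\partial_3F(H)$ are
\[
\frac{F(E_i)-F(E_l)}{E_i-E_l}\,A_{il},
\]
where the quotient means $F'(E_i)$ if $E_i=E_l$. So the $(i,l)$ entry of $\partial_3F(H)-F'(H)A$ vanishes if $E_i=E_l$, and it has modulus at most $2|A_{il}|$ otherwise. It remains to estimate
\[
\frac2m\int_{\T^d}\sum_{E_i\ne E_l}|A_{il}|\,|G_{li}|\,\dd k.
\]
For the terms with $|E_i-E_l|\le\delta$, use the Cauchy--Schwarz inequality and Lemma~\ref{l:sumrule}. For the others, use $|G_{li}|\le\delta^{-1}|[H,G]_{li}|$ and the Cauchy--Schwarz inequality.
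\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:osc}]
We show that every weak limit of $F_N'(H^{(N)})$ gives rise to a function on $M$ to which Corollary~\ref{c:drift} applies.

\medskip
\noindent\textbf{Symbol calculus.}
We have $\|\Op_N(a)\|_2=\|a\|_2$ and $\partial_3\Op_N(a)=\Op_N(\partial_3a)$. A direct computation shows that $\Op_N(a)\Op_N(b)=\Op_N(c)$, where
\[
c(x,z)=\sum_ye^{\pi i(v_1w_2-v_2w_1)/N}a(x,y)b(y,z),
\qquad v=y-x,\quad w=z-y.
\]
Expanding the exponential gives $c=ab-\frac{\pi i}N\{a,b\}+O(N^{-2})$ in the norm $\|\cdot\|_2$. Put
\[
\LL a=\tfrac12\big(\{h,a\}-\{a,h\}\big),\qquad A^{(N)}=\partial_3H^{(N)}.
\]
For each fixed $a$, we then have, in the same norm,
\begin{align}
[H^{(N)},\Op_N(a)]&=\Op_N\Big([h,a]-\frac{2\pi i}N\,\LL a\Big)+O(N^{-2}),\label{eq:comm}\\
A^{(N)}\Op_N(a)&=\Op_N\big((\partial_3h)a\big)+O(N^{-1}).\label{eq:prod}
\end{align}

It is convenient to allow arbitrary smooth $n\times n$ matrix functions $a$ on $\T^d$. The symbols \eqref{eq:symbol} are exactly those that are fixed by the finite group of maps
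\[
a\mapsto U_\xi\,a(\cdot+\xi)\,U_\xi^*,
\qquad U_\xi=\operatorname{diag}(e^{i\xi\cdot x}),\quad \xi\in(2\pi/L)\Z^d.
\]
For general $a$, define $\Op_N(a)$ by first averaging $a$ over this group. Averaging is a contraction for $\|\cdot\|_2$. It commutes with derivatives and with multiplication by $h$ and by $\partial_jh$. So \eqref{eq:comm} and \eqref{eq:prod} remain true, and $\|\Op_N(a)\|_2\le\|a\|_2$.

\medskip
\noindent\textbf{The weak limit.}
Define
\[
\ell_N(a)=\tau\big(F_N'(H^{(N)})\Op_N(a)\big).
\]
Then $|\ell_N(a)|\le\|a\|_2$, and $\ell_N(\mathbf 1)=\int F_N'\,\dd\mu^{(N)}$. Every subsequence has a further subsequence along which $\ell_N$ converges pointwise to a functional
\[
\ell(a)=\int_{\T^d}\Tr(\rho(k)a(k))\,\dd k,
\]
with a square-integrable matrix function $\rho$. It suffices to show that $\ell(\mathbf 1)=0$ for each such limit.

By cyclicity of the trace,
\begin{equation}\label{eq:cyclic}
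\tau\big(F_N'(H^{(N)})[H^{(N)},\Op_N(a)]\big)=0.
\end{equation}
Together with \eqref{eq:comm}, this gives $\ell([h,a])=0$ for all $a$. Hence $\rho$ commutes with $h$ almost everywhere, and locally $\rho=\sum_iP_i\rho P_i$. In particular, $\ell(a)$ depends only on the diagonal blocks $P_iaP_i$. Put
\[
r=\Tr(\rho P)\in L^2(M),\qquad\text{so that}\qquad \ell(\mathbf 1)=\int_Mr\,\dd k.
\]

\medskip
\noindent\textbf{Invariance under the flow.}
For $\varphi\in C_c^\infty(M)$, let $a_\varphi=\sum_i\varphi_iP_i$, where $\varphi_i$ is the value of $\varphi$ on the $i$th sheet. Extended by zero across $Z$, this is a smooth matrix function on $\T^d$ that commutes with $h$. We claim that
\begin{equation}\label{eq:blocks}
P_i(\LL a_\varphi)P_i=\{\lambda_i,\varphi_i\}P_i,
\qquad
P_i(\partial_3h)a_\varphi P_i=\varphi_i\,(\partial_3\lambda_i)P_i.
\end{equation}
To see this, let $X_j=\sum_i(\partial_jP_i)P_i$, so that $\partial_jP_i=[X_j,P_i]$. Then
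\[
P_i(\partial_jh)P_l=\delta_{il}(\partial_j\lambda_i)P_i+(\lambda_l-\lambda_i)P_iX_jP_l,
\]
and the same formula holds for $a_\varphi$, with $\varphi$ in place of $\lambda$. The second identity in \eqref{eq:blocks} follows. Moreover,
\[
P_i\{h,a_\varphi\}P_i=\{\lambda_i,\varphi_i\}P_i-\sum_l(\lambda_l-\lambda_i)(\varphi_l-\varphi_i)\,P_i(X_1P_lX_2-X_2P_lX_1)P_i.
\]
The sum is symmetric in $\lambda$ and $\varphi$, so it cancels in $\LL a_\varphi$. This proves the first identity.

Now take $a=a_\varphi$ in \eqref{eq:cyclic}, multiply by $N$, and use \eqref{eq:comm}. We obtain $\ell(\LL a_\varphi)=0$. By \eqref{eq:blocks}, this is \eqref{eq:r1}.

\medskip
\noindent\textbf{Vanishing of the current.}
Suppose that $\{\lambda,\varphi\}=0$. By \eqref{eq:blocks}, the diagonal blocks of $\LL a_\varphi$ vanish. So $\LL a_\varphi$ is orthogonal to the kernel of $b\mapsto[h,b]$, which is a bounded self-adjoint operator on square-integrable matrix functions. It therefore lies in the closure of the range of that operator. Given $\varepsilon>0$, we can thus choose a smooth $b$ with
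\[
\|[h,b]-2\pi i\,\LL a_\varphi\|_2\le\varepsilon^3.
\]
Let $G_N=\Op_N(a_\varphi+b/N)$. The norms $\|\partial_3G_N\|_2$ are bounded in $N$. In addition, using \eqref{eq:comm},
\[
\limsup_{N\to\infty}\|G_N\|_2\le\|a_\varphi\|_2,
\qquad
\limsup_{N\to\infty}N\|[H^{(N)},G_N]\|_2\le\varepsilon^3.
\]
Apply Lemma~\ref{l:parts} to $F_N$ and to the symbols of $H^{(N)}$ and $G_N$, with
\[
m=Nn,\qquad K=2\sup_{x,y}|J(x,y)|,\qquad \delta=\varepsilon^2/N.
\]
Since $\|F_N\|_\infty\to0$, we deduce from \eqref{eq:prod} that
\[
\big|\ell\big((\partial_3h)a_\varphi\big)\big|\le2\varepsilon\sqrt{Kn}\,\|a_\varphi\|_2+2\varepsilon\|\partial_3h\|_2.
\]
Letting $\varepsilon\to0$ and using \eqref{eq:blocks}, we obtain \eqref{eq:r2}.

Corollary~\ref{c:drift} now shows that $r=0$. Hence $\ell(\mathbf 1)=0$.
\end{proof}

\section{Proof of Absolute Continuity}\label{sec:proof}

Theorem~\ref{t:tv} allows us to change the fluxes of a rational field one at a time while changing the density of states very little. We organize the passage to the limit as a category argument.

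\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\Theta$ be the span of a nonempty collection of the fields $\mathsf e^{jl}$, and denote the corresponding fluxes by $t_1,\dots,t_m$. Theorem~\ref{t:main} is the case of the full collection; the general case was used for Theorem~\ref{t:qp}.

\medskip
\noindent\textbf{A complete space of fields.}
Equip $\Theta$ with the metric
\[
\operatorname{dist}(\theta,\theta')=|\theta-\theta'|+\|\mu_\theta-\mu_{\theta'}\|_{\mathrm{TV}}.
\]
This metric is complete. Indeed, a Cauchy sequence has a Euclidean limit $\theta$, and the corresponding measures converge in total variation. By weak continuity, their limit is $\mu_\theta$.

Let $\mathcal G$ be the closure in this metric of the set of rational fields in $\Theta$. Absolute continuity passes to limits in total variation. Hence $H_\theta$ has purely absolutely continuous spectrum for every $\theta\in\mathcal G$. By Theorem~\ref{t:tv}, the complete metric space $\mathcal G$ has no isolated points.

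\medskip
\noindent\textbf{Algebraic independence.}
Let $f\in\Q[t_1,\dots,t_m]$ be nonzero. The set $\mathcal G_f=\{\theta\in\mathcal G:f(\theta)\ne0\}$ is open in $\mathcal G$. We claim that it is dense.

Start from a rational field, and let $\varepsilon>0$. For all but finitely many $N$, fixing the first variable of $f$ at $t_1+1/N$ leaves a nonzero polynomial in the remaining variables. By Theorem~\ref{t:tv}, we can choose such an $N$ for which replacing $t_1$ by $t_1+1/N$ moves the field by less than $\varepsilon/m$ in our metric. The new field is rational, so we can repeat the step with $t_2,\dots,t_m$. We arrive at a point of $\mathcal G_f$ within distance $\varepsilon$ of the starting point, which proves the claim.

By Baire's theorem, $\mathcal G_\infty=\bigcap_f\mathcal G_f$ is a dense $G_\delta$ subset of $\mathcal G$. Let $O\subseteq\Theta$ be a nonempty Euclidean open set. Then $O\cap\mathcal G$ is open in $\mathcal G$, and it is nonempty because it contains rational fields. Consequently, $O\cap\mathcal G_\infty$ is a nonempty, completely metrizable space without isolated points, and so it contains a Cantor set. Our metric dominates the Euclidean one, so this compact set is also a Cantor set in the Euclidean topology. Each of its points has the required properties.
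\end{proof}

\appendix

\section{Analytic Band Functions}\label{sec:bands}

The following lemma is a known consequence of Rellich's theorem; see \cite{PR} for more general results. We include a short proof. Semialgebraic subsets of $\T^d$ are defined through the embedding $k\mapsto(e^{ik_1},\dots,e^{ik_d})$.

\begin{lemma}\label{l:bands}
Let $h$ be a Hermitian matrix function on $\T^d$ whose entries are trigonometric polynomials. There are an integer $\nu$ and a compact semialgebraic set $Z\subseteq\T^d$ of dimension at most $d-2$ with the following property. Near each point of $\T^d\setminus Z$, one has $h=\sum_{i=1}^\nu\lambda_iP_i$, where the $\lambda_i$ are real-analytic and almost everywhere distinct, and the $P_i$ are nonzero, real-analytic, mutually orthogonal projections whose sum is the identity.
\end{lemma}

\begin{proof}
Let $q(k,E)$ be the product of the distinct irreducible factors of $\det(E-h(k))$ in $\C[z_1^{\pm1},\dots,z_d^{\pm1}][E]$, normalized to be monic in $E$. Let $\nu$ be its degree in $E$, and let $\Delta(k)\not\equiv0$ be its discriminant. Since $\Delta$ is real on $\T^d$, the complex hypersurface $\{\Delta=0\}$ is invariant under $k\mapsto\bar k$. Give this hypersurface its reduced structure, and let $Z$ be the set of its real singular points. The singular locus is algebraic, of complex dimension at most $d-2$. So $Z$ is compact and semialgebraic, of real dimension at most $d-2$.

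Near a point where $\Delta\ne0$, the roots of $q$ are simple, and the assertion is clear. Consider a real zero of $\Delta$ outside $Z$. Near it, the hypersurface is a graph $k_j=g(k')$ over the remaining variables, where $g$ is holomorphic and takes real values for real $k'$. Use $u=k_j-g(k')$ and $k'$ as coordinates on a small polydisk.

For $u\ne0$, the roots of $q$ are simple. Their monodromy around $u=0$ can be computed at a fixed real $k'$. It is trivial, because by Rellich's theorem \cite[Chapter~II, \S6]{Kato} the eigenvalues of a one-parameter analytic Hermitian family are holomorphic near the real axis. The roots are therefore single-valued. They are also bounded, so they extend to holomorphic functions $\lambda_1,\dots,\lambda_\nu$ on the polydisk.

The matrix functions
\[
P_i=\prod_{l\ne i}\frac{h-\lambda_l}{\lambda_i-\lambda_l}
\]
are meromorphic, with poles at most along $u=0$. At real points with $u\ne0$, they are the orthogonal eigenprojections of $h$ and thus have norm one. Hence the coefficients of the negative powers of $u$ in their Laurent expansions vanish for real $k'$, and so they vanish identically. The $P_i$ are thus holomorphic, and the asserted identities extend to $u=0$ by continuity.
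\end{proof}

\end{document}
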